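\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\topic}[1]{\vspace{0.2cm}\noindent{\bf #1:}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\UDC}{\textsf{WUDC}}
\newcommand{\MWDS}{\textsf{MWDS}}

\title{A Simple PTAS for the Weighted Unit Disk Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted unit disk cover problem (\UDC), points in the plane have to be covered by a
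cheapest subfamily of a given family of $n$ weighted unit disks. Li and Jin proved that \UDC\ has
a polynomial-time approximation scheme (PTAS), with running time $n^{O(1/\epsilon^9)}$, through a
long analysis of circular arcs. We give a short, self-contained proof, which also lowers the
exponent to $O(1/\epsilon^{7.5})$. Join every point to the centers of the disks that cover it. We
show that, in a bounded region, one can take a constant number of disks and delete the points they
cover so that any two remaining segments with a common endpoint are nearly parallel. Shifting on
direction and on height then breaks the instance into stacks of parallel strips, which a standard
sweep solves exactly. The scheme also applies to minimum weight dominating set in unit disk graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a ground set and a family of weighted subsets, the set cover problem asks for a cheapest
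subfamily whose union is the ground set. For general set systems, the logarithmic ratio of the
greedy algorithm is essentially the best possible unless $\mathrm{P}=\mathrm{NP}$
\cite{Feige98,DinurSteurer14}. One can often do much better when the elements are points and the
sets are simple geometric shapes. This paper is about disks of equal radius.

\begin{definition}[Weighted Unit Disk Cover, \UDC]
The input is a set $\calP$ of $m$ points in $\R^2$ and a family $\calD$ of $n$ closed disks of
radius $1$, with weights $w:\calD\to\R_{\geq 0}$. A cover is a subfamily of $\calD$ whose union
contains $\calP$. The task is to find a cover of least total weight.
\end{definition}

Much of the work on \UDC\ was motivated by the following special case.

\begin{definition}[Minimum Weight Dominating Set, \MWDS, in unit disk graphs]
The input is a finite set $V\subset\R^2$ with nonnegative weights. The task is to find a subset
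$S\subseteq V$ of least total weight such that every point of $V$ is within distance $1$ of $S$.
\end{definition}

This is the case of \UDC\ in which $V$ is both the set of points and the set of centers.

\subsection{Previous Results and Our Contribution}
\label{sec:ourresult}

A PTAS is an algorithm that, for every fixed $\epsilon>0$, runs in polynomial time and finds a
solution costing at most $1+\epsilon$ times the optimum. Both problems above are NP-hard already
for unit weights \cite{Clark90}, and for unit weights both have a PTAS \cite{Hunt98,MustafaRay10}.

For arbitrary weights, Amb\"uhl et al.~\cite{Ambuhl06} gave the first constant ratio. It was
brought down to $6+\epsilon$ by Huang et al.~\cite{Huang09}, to $5+\epsilon$ by Dai and
Yu~\cite{DaiYu09}, to $4+\epsilon$ by Erlebach and Mihal\'ak~\cite{ErlebachMihalak09} and Zou et
al.~\cite{Zou11}, and then to $3.63$ (see \cite{DuWan12}). For disks of arbitrary radii, there are
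constant-factor approximations \cite{Varadarajan10,Chan12} and a quasi-polynomial time
approximation scheme \cite{MRR15}. Erlebach and van Leeuwen~\cite{ErlebachLeeuwen10} found a PTAS
for weighted unit squares.

Li and Jin~\cite{LiJin15} finally obtained a PTAS for \UDC, with running time
$n^{O(1/\epsilon^9)}$. Theirs is the only proof we know of. They add a constant number of cheap
disks to the solution and solve what is left exactly. To do so, they group the uncovered arcs into
substructures, and then merge, cut and orient the substructures until all arcs and points are
ordered consistently. This takes up most of their paper. We prove their theorem, with a somewhat
better running time, without any of this machinery.

\begin{theorem}
\label{thm:main}
For every $\epsilon\in(0,1]$, a $(1+\epsilon)$-approximate solution of \UDC\ can be computed
deterministically in time $O(mn)+n^{O(1/\epsilon^{7.5})}$.
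\end{theorem}

The term $O(mn)$ only pays for discarding redundant points.

\begin{corollary}
\label{cor:DS}
\MWDS\ in unit disk graphs has a PTAS with running time $n^{O(1/\epsilon^{7.5})}$.
\end{corollary}

Under the exponential time hypothesis, the exponent has to grow with $1/\epsilon$, even for unit
weights \cite{Marx07}.

Several ingredients of our proof come from earlier work, although we prove all of them here.
Shifting is due to Baker~\cite{Baker94} and Hochbaum and Maass~\cite{HochbaumMaass85}, and was
applied to \UDC\ in \cite{Huang09}. From Li and Jin we take the plan of guessing the heaviest disks
and then adding a few cheap ones, and the use of extreme centers in small squares. They also
noticed that chains of interacting substructures are almost straight. The dynamic program is a
version of the strip algorithm of \cite{Ambuhl06}, run on several strips at once as in
\cite{ErlebachMihalak09,Zou11}. Our extremal argument is related to the sandglass lemma of
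\cite{Huang09} and to the selection of extreme points in a net of directions \cite{AHV04}.

Two steps are, to our knowledge, new. First, we make the instance straight at the points as well
as at the centers (Lemma~\ref{lm:calH}). Second, we do not solve the resulting instance exactly,
but shift twice more, on direction and on height (Lemma~\ref{lm:straight}).

\section{Our Approach - A High Level Overview}
\label{sec:overview}

Put $h=\lceil\sqrt{8/\epsilon}\,\rceil$ and $k=h^2$. We will lose a factor of $1+1/k$ four times,
which is affordable because $(1+1/k)^4\leq e^{\epsilon/2}\leq 1+\epsilon$. The notation $O(\cdot)$
hides absolute constants only.

We write $x(p),y(p)$ for the coordinates of $p$, and $|pq|$ for the distance from $p$ to $q$. A
disk is identified with its center, so the disk $c$ covers the point $p$ when $|pc|\leq 1$. For
$\calQ\subseteq\calP$, let $\OPT(\calQ)$ be the least weight of a cover of $\calQ$. We assume that
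$n\geq 2$ and that $\calP$ has a cover.

We use shifting in the following form.

\begin{lemma}[Shifting]
\label{lm:shift}
Let $\ell>0$, and let $T$ be either $\R$ or a circle $\R/N\ell\Z$ with $N$ a positive integer.
Suppose that $f:\calP\to T$ maps the points of each disk into some closed interval of length
$\ell/k$. For an offset $s\in\{0,\ldots,k-1\}$, let $\Pi_s$ be the partition of $\calP$ into the
preimages of the intervals $s\ell/k+[i\ell,(i+1)\ell)$, $i\in\Z$. Then some $s$ satisfies
\[
\sum_{\calQ\in\Pi_s}\OPT(\calQ)\leq(1+1/k)\,\OPT(\calP).
\]
\end{lemma}

\begin{proof}
Cover each part by the disks of an optimal cover of $\calP$ that meet it. An interval
$(t,t+\ell/k]$ contains exactly one multiple of $\ell/k$. Hence a disk meets at most two parts for
one offset, and at most one part for every other offset. Over all $k$ offsets it is paid for at
most $k+1$ times, and the claim follows by averaging.
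\end{proof}

So if every part can be approximated within a factor $\rho$, then trying all offsets approximates
$\calP$ within $(1+1/k)\rho$. Apply this with $T=\R$ and $\ell=2k$, first to $f=x$ and then, in
each part, to $f=y$. At the cost of a factor $(1+1/k)^2$, we are left with instances whose points
lie in a $2k\times 2k$ square, called a \emph{block}. It remains to prove the following.

\begin{lemma}
\label{lm:block}
\UDC\ in a block has a $(1+1/k)^2$-approximation with running time $(n+m)^{O(h^{15})}$.
\end{lemma}

The algorithm rests on two facts about \emph{straight} instances, which are defined in
Section~\ref{sec:simplify}. Any instance in a block becomes straight once we delete the points
covered by a suitable set $\calH$ of at most $B=O(h^{13})$ disks (Lemma~\ref{lm:calH}). A straight
instance in a block can be approximated within $(1+1/k)^2$ (Lemma~\ref{lm:straight}).

Given these facts, we proceed as in \cite{LiJin15}. Let $C=kB$. Every cover with at most $C$ disks
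is a candidate solution. In addition, for every set $\calG$ of exactly $C$ disks, we do the
following.
\begin{enumerate}
\item Let $w_0$ be the least weight in $\calG$. Delete the points covered by $\calG$ and all disks
heavier than $w_0$. If the remaining instance has no cover, go on to the next $\calG$.
\item Compute $\calH$ for the remaining instance, and delete the points that it covers.
\item Compute a $(1+1/k)^2$-approximate cover $\calS$ of the resulting straight instance, and make
$\calG\cup\calH\cup\calS$ a candidate.
\end{enumerate}
We return the cheapest candidate.

Let $\calO$ be an optimal cover. If $|\calO|\leq C$, then $\calO$ is a candidate. Otherwise,
consider the round in which $\calG$ consists of $C$ heaviest disks of $\calO$. The disks of
$\calO\setminus\calG$ survive Step~1 and cover all remaining points. Moreover,
$w(\calH)\leq Bw_0\leq w(\calG)/k$. Therefore
\[
w(\calG)+w(\calH)+w(\calS)\leq(1+1/k)\,w(\calG)+(1+1/k)^2\,w(\calO\setminus\calG)
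\leq(1+1/k)^2\,w(\calO).
\]
This is the ratio claimed in Lemma~\ref{lm:block}. The running time is bounded in
Section~\ref{sec:time}.

\section{Simplifying the Problem}
\label{sec:simplify}

The \emph{incidence graph} of an instance is the bipartite graph that joins each point, by a line
segment, to the center of every disk covering it. The \emph{direction} of an edge of positive
length is the direction of its line, an element of the circle $\R/\pi\Z$. We fix three parameters,
\[
\beta=\frac{\pi}{8h},\qquad \alpha=\frac{\beta}{4k}=\frac{\pi}{32h^3},\qquad
\mu=\frac{1}{100h^3},
\]
and note that
\begin{equation}
\label{eq:param}
2\mu<\frac{\alpha}{4}\qquad\text{and}\qquad \mu+\frac{\beta^2}{2}\leq\frac{1}{4k}.
\end{equation}

\begin{definition}[Straight Instance]
An instance is straight if its incidence graph has the following properties.
\begin{itemize}
\item[P1.] Every edge has length more than $1-\mu$.
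\item[P2.] The directions of any two edges with a common endpoint differ by at most $\alpha$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lm:calH}
There is an integer $B=O(h^{13})$ with the following property. For any instance in a block, we can
find in polynomial time a set $\calH$ of at most $B$ disks such that deleting the points covered by
$\calH$ leaves a straight instance.
\end{lemma}

We postpone the proof to Section~\ref{sec:calH}, and first explain why straight instances are easy.
They can be split into instances of the following kind.

\begin{definition}[Layered Instance]
Consider $K$ horizontal strips at positive distances from each other, and call the $K+1$ components
of the rest of the plane gaps. An instance is $K$-layered with respect to these strips if every
point lies in a strip, and every disk covering a point is centered in one of the two gaps that
border the strip of that point.
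\end{definition}

Theorem~\ref{thm:dp} in the next section solves a $K$-layered instance exactly in time
$(n+m)^{O(K)}$.

\begin{lemma}
\label{lm:straight}
A straight instance in a block can be approximated within a factor $(1+1/k)^2$ in time
$(n+m)^{O(k)}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lm:shift} twice.

\topic{Shifting on direction}
For each point $p$, let $\theta(p)$ be the direction of an arbitrary edge at $p$. Consider a disk
$c$ and fix an edge $cq$. For every point $p$ covered by $c$, property P2 at $p$ and then at $c$
shows that $\theta(p)$ is within $2\alpha$ of the direction of $cq$. So $\theta$ maps the points of
$c$ into an interval of length $4\alpha=\beta/k$, and Lemma~\ref{lm:shift} applies with $f=\theta$,
$T=\R/\pi\Z$ and $\ell=\beta$.

Fix one of the resulting parts $\calQ$. By P2, all edges at points of $\calQ$ have directions
within $\beta/2+\alpha\leq\beta$ of the midpoint of the interval that defines $\calQ$. Rotate the
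plane so that this middle direction is vertical. By P1 and \eqref{eq:param}, every edge $pc$ with
$p\in\calQ$ now satisfies
\begin{equation}
\label{eq:height}
1\ \geq\ |y(p)-y(c)|\ \geq\ (1-\mu)\cos\beta\ \geq\ 1-\mu-\frac{\beta^2}{2}\ \geq\ 1-\frac{1}{4k}.
\end{equation}

\topic{Shifting on height}
By \eqref{eq:height}, each point of $\calQ$ covered by $c$ has height within $1/(4k)$ of $y(c)+1$
or of $y(c)-1$. These two numbers agree modulo $2$. Hence Lemma~\ref{lm:shift} applies to $\calQ$
with $f=y\bmod 2$, $T=\R/2\Z$ and $\ell=1/2$.

The points of a resulting part lie in horizontal strips of width $1/2$, separated by gaps of width
$3/2$. A block has diameter $O(k)$, so $K=O(k)$ consecutive strips contain all these points. By
\eqref{eq:height}, the ends of an edge differ in height by more than $1/2$ and by at most $1$. An
edge therefore leaves the strip of its point and does not reach another strip. So the part is
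$K$-layered, and we solve it exactly by Theorem~\ref{thm:dp}.

Each of the two shifts loses a factor $1+1/k$. Over all offsets, we solve at most
$k\cdot 8h\cdot k\cdot 4$ layered instances.
\end{proof}

\section{Dynamic Programming}
\label{sec:DP}

Consider a $K$-layered instance. Order the points of each strip by $x$-coordinate, and order the
centers in each gap by $x$-coordinate, breaking ties in an arbitrary fixed way. We write $\prec$
for these orders. The first step is to show that a cover can be used from left to right.

\begin{lemma}[Monotone Assignment]
\label{lm:monotone}
Let $\calO$ be a cover. One can assign to each point $p$ a disk $c(p)\in\calO$ covering it, so that
the following holds. If $p\prec q$ lie in the same strip, and $c(p)$ and $c(q)$ lie in the same
gap, then $c(p)\preceq c(q)$.
\end{lemma}

\begin{proof}
Fix a strip, and let $\calO^-$ be the set of disks of $\calO$ centered in the gap below it. We
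assign to $\calO^-$ all points of the strip that $\calO^-$ covers. The other points are covered
from the gap above, and are treated in the same way after a reflection in a horizontal line.

For $c\in\calO^-$ with $|x(p)-x(c)|\leq 1$, let
\[
F_c(p)=y(c)+\sqrt{1-(x(p)-x(c))^2}
\]
be the height that the disk $c$ reaches on the vertical line through $p$. Such a disk covers $p$
exactly when $F_c(p)\geq y(p)$. Let $c(p)$ be the earliest disk that maximizes $F_c(p)$. It covers
$p$, because some disk of $\calO^-$ does.

Suppose that $p\prec q$, but that $a=c(p)$ and $b=c(q)$ satisfy $b\prec a$. Then $x(p)-x(b)$ and
$x(q)-x(a)$ both lie between $x(p)-x(a)$ and $x(q)-x(b)$, and the two pairs have the same sum. So
$F_b(p)$ and $F_a(q)$ are defined, and the concavity of $\sqrt{1-t^2}$ gives
\[
F_b(p)+F_a(q)\geq F_a(p)+F_b(q).
\]
But $F_a(p)>F_b(p)$ by the choice of $a$ and the tie-breaking rule, and $F_b(q)\geq F_a(q)$ by the
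choice of $b$. This is a contradiction.
\end{proof}

\topic{States and transitions}
A \emph{state} specifies, for each strip, a prefix of its points, which we call \emph{served}. It
also specifies, for each gap, a \emph{current disk} centered in that gap, or a symbol $\bot$ that
precedes all disks. The \emph{head} of a strip is its first unserved point, if there is one. There
are two kinds of transitions.
\begin{itemize}
\item \emph{Buy:} replace the current disk of a gap (or $\bot$) by a later disk $c$ of that gap, at
cost $w(c)$.
\item \emph{Serve:} mark a head that is covered by some current disk as served, at no cost.
\end{itemize}
In the initial state no point is served and every gap holds $\bot$. A state is final if all points
are served. The transitions form an acyclic graph on at most $(m+1)^K(n+1)^{K+1}$ states. The
dynamic program finds a cheapest path from the initial state to a final state, and outputs the
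disks bought along it.

\begin{theorem}
\label{thm:dp}
The dynamic program finds an optimal cover of a $K$-layered instance in time $(n+m)^{O(K)}$.
\end{theorem}

\begin{proof}
The disks bought along any path to a final state form a cover, whose weight is the cost of the
path. Conversely, let $\calO$ be an optimal cover, with the assignment of Lemma~\ref{lm:monotone}.
We build a path to a final state that buys only disks of $\calO$. No path buys a disk twice, so
this path costs at most $w(\calO)$. We maintain the following invariant:
\begin{center}
for every unserved point $q$, the current disk in the gap of $c(q)$ is $\preceq c(q)$.
\end{center}
It holds in the initial state.

Suppose that some point is unserved. Call a strip \emph{active} if it has a head $p$, and say that
it \emph{faces} the gap containing $c(p)$. If some active strip faces down, let $G$ be the gap
below the lowest such strip. Otherwise, let $G$ be the gap above the highest active strip. In both
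cases $G$ borders an active strip, and every active strip bordering $G$ faces $G$.

Among the heads of these one or two strips, choose $p$ with $c(p)$ earliest. Let $q$ be any
unserved point with $c(q)\in G$. Then $q$ lies in an active strip bordering $G$, and the head $p'$
of that strip has $c(p')\in G$. By the choice of $p$ and Lemma~\ref{lm:monotone},
\[
c(p)\preceq c(p')\preceq c(q).
\]
We buy $c(p)$ unless it is already current, as the invariant allows, and then serve $p$. The
displayed inequality shows that the invariant still holds. Repeating this step serves all points.
\end{proof}

\section{Constructing $\calH$}
\label{sec:calH}

We now prove Lemma~\ref{lm:calH}. Discard the disks that cover no point. All points and centers
then lie in a square of side $2k+2$. Partition it into $O(k^2/\mu^2)$ \emph{small squares}, each of
diameter at most $\mu$. We build $\calH$ in two stages, one for each of P1 and P2. Deleting points
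only removes edges, so the second stage cannot undo the first.

\subsection{Eliminating Short Edges}

For every small square that contains a center, add one disk centered there to $\calH$. Delete the
points covered by these disks. If $|pc|\leq 1-\mu$, then the disk chosen in the square of $c$
covers $p$. So P1 holds from now on, and in particular all edges are longer than $1/2$.

\subsection{Eliminating Bends}

Fix a set $U$ of $4\pi/\alpha$ equally spaced unit vectors. Every nonzero vector makes an angle of
at most $\alpha/4$ with some member of $U$.

\begin{definition}[Bend]
A bend is a path $azb$ of two edges in the incidence graph with
$\alpha\leq\angle azb\leq\pi-\alpha$. Its apex is $z$, which may be a point or a center. Its type
is the pair $(\Gamma,u)$, where $\Gamma$ is the small square containing $z$, and $u$ is a member of
$U$ closest to the direction of the ray that bisects $\angle azb$.
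\end{definition}

An instance without bends satisfies P2. The next lemma says that moving the apex slightly into the
bend keeps it within reach of one of the two ends.

\begin{lemma}
\label{lm:bend}
Let $azb$ be a bend of type $(\Gamma,u)$, and let $z'\in\Gamma$ satisfy
$\langle z',u\rangle\geq\langle z,u\rangle$. Then $|z'a|\leq 1$ or $|z'b|\leq 1$.
\end{lemma}

\begin{proof}
Measure arguments of vectors from the bisecting ray. We may assume that $a-z$ and $b-z$ have
arguments $\gamma$ and $-\gamma$, where $\alpha/2\leq\gamma\leq\pi/2-\alpha/2$. The argument of $u$
lies in $[-\alpha/4,\alpha/4]$.

Let $o$ be the midpoint of $z$ and $z'$. Since $|oz|\leq\mu/2$ and $|za|,|zb|\geq 1/2$, replacing
$z$ by $o$ turns each of $a-z$ and $b-z$ by at most $\arcsin\mu\leq 2\mu<\alpha/4$. So the argument
of $a-o$ lies in $(\alpha/4,\pi/2)$, and that of $b-o$ lies in $(-\pi/2,-\alpha/4)$. It follows
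that $u$ is a linear combination of $a-o$ and $b-o$ with positive coefficients. As
$\langle z'-z,u\rangle\geq 0$, some $v\in\{a,b\}$ has $\langle z'-z,v-o\rangle\geq 0$. For this $v$,
\[
|z'v|^2=|zv|^2-2\langle z'-z,v-o\rangle\leq|zv|^2\leq 1. \qedhere
\]
\end{proof}

List all bends that are present after the first stage. For every type $(\Gamma,u)$, apply the
following two rules, skipping a rule if it has no bend to choose from.
\begin{enumerate}
\item Among the bends of this type whose apex is a center, choose one whose apex $c^*$
\emph{maximizes} $\langle c^*,u\rangle$. Add the disk $c^*$ to $\calH$.
\item Among the bends of this type whose apex is a point, choose one, $a^*p^*b^*$, that
\emph{minimizes} $\langle p^*,u\rangle$. Add the disks $a^*$ and $b^*$ to $\calH$.
\end{enumerate}

\begin{lemma}
\label{lm:nobend}
Every listed bend contains a point that is covered by $\calH$.
\end{lemma}

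\begin{proof}
Let the bend have type $(\Gamma,u)$. If it is $pcq$ with a center $c$ as its apex, apply
Lemma~\ref{lm:bend} to $pcq$ with $z'=c^*$. Then $c^*$ covers $p$ or $q$. If its apex is a point
$p$, apply Lemma~\ref{lm:bend} to the chosen bend $a^*p^*b^*$ with $z'=p$. Then $a^*$ or $b^*$
covers $p$.
\end{proof}

Hence no bend survives when we delete the points covered by $\calH$, and the instance that remains
is straight.

\subsection{The Number of Disks in $\calH$}

Each small square contributes at most one disk in the first stage and at most $3|U|$ disks in the
second. So we may take
\[
B=O\!\left(\frac{k^2}{\mu^2}\cdot\frac{1}{\alpha}\right)=O(h^4\cdot h^6\cdot h^3)=O(h^{13}).
\]
There are $O((n+m)^3)$ paths of two edges, so the construction takes time polynomial in $n$, $m$
and $h$. This proves Lemma~\ref{lm:calH}.

\section{Time Complexity}
\label{sec:time}

In one block we enumerate at most $(n+1)^C$ sets of disks, where $C=kB=O(h^{15})$. For each of
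them, constructing $\calH$ and running the algorithm of Lemma~\ref{lm:straight} take time
$(n+m)^{O(k)}$. The total is $(n+m)^{O(h^{15})}$, which completes the proof of
Lemma~\ref{lm:block}. The reduction to blocks tries $O(k^2)$ offsets, with at most $m$ nonempty
blocks for each, so the same bound holds for the whole algorithm.

Finally, among points that are covered by exactly the same disks, we need to keep only one. We do
this at the very beginning, in time $O(mn)$. An arrangement of $n$ circles has $O(n^2)$ vertices,
edges and faces, so afterwards $m=O(n^2)$. Since $h=O(\epsilon^{-1/2})$, Theorem~\ref{thm:main}
follows.\footnote{As usual, we count arithmetic operations on real numbers. The angles by which the
algorithm rotates, or with which it compares, are rational multiples of $\pi$ from a finite set
that depends only on $\epsilon$. For rational input, every test thus compares algebraic numbers of
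degree bounded in terms of $\epsilon$, and the scheme is polynomial in the bit model too.}

\section{Applications}
\label{sec:app}

Besides Corollary~\ref{cor:DS}, Li and Jin~\cite{LiJin15} derive two consequences of their theorem
by known reductions. One is a $(4.475+\epsilon)$-approximation for minimum weight connected
dominating set in unit disk graphs. The other is a PTAS for maximum lifetime coverage by planar
sensors of equal range. Both reductions use the PTAS for \UDC\ as a black box, so
Theorem~\ref{thm:main} can be substituted in them.

\section{Final Remarks}

The hard part of \UDC\ is that a disk may be needed at two places far from each other, and must be
paid for only once. In a straight instance these places are almost antipodal on the disk. They have
almost the same direction, and almost the same height modulo $2$, so a shift rarely separates them.
This is why no global analysis of the arcs is needed.

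The argument depends on the radii being equal, both in the first rule for bends and in the period
of the shift on height. It therefore does not settle the questions, raised in \cite{LiJin15}, of a
PTAS for weighted disks of arbitrary radii or of bounded radius ratio.

\end{document}
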